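# A short proof of complete spectral asymptotics on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski proved a complete asymptotic expansion for the spectral function of $-h^2\partial_x^2+hW$, where $W$ is a first order pseudodifferential operator with a modified almost periodic structure. We give a short proof that needs no structure beyond the usual symbol bounds. During one bounded time step, a right-moving wave keeps moving right, up to an error $O(h^\infty)$. The steps are contractions, so the errors only add. The finite-time parametrix therefore remains locally valid for times $h^{-N}$, for every $N$, and this determines the spectral function.

## 1. The result

Write $D=-i\partial$, $P_0=(hD_x)^2$, and
$$
\operatorname{Op}(a)u(x)=\frac1{2\pi h}\iint e^{i(x-y)\xi/h}a(x,\xi)u(y)\,dy\,d\xi .
$$
Let $S^k$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{k-\beta}$ on $\mathbb R^2$. In a Fréchet space, $a\sim\sum h^ja_j$ means that $a-\sum_{j<N}h^ja_j=O(h^N)$ in every seminorm, for every $N$.

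Our only assumption is that
$$
P=P_0+hW,\qquad W=\operatorname{Op}(w)\text{ is symmetric},\qquad w\sim\sum_{j\ge0}h^jw_j\ \text{ in }S^1 .
$$
Throughout, $h$ is small. Then $P$ is self-adjoint on $H^2(\mathbb R)$ and $P\ge-1$, by the Kato–Rellich theorem. Let $e(E;x,y)$ be the kernel of $\mathbf 1_{(-\infty,E]}(P)$.

For compact $K\subset\mathbb R$, let $\mathcal B(K)$ be the Fréchet space of smooth functions of $(t,x,y,\xi)\in\mathbb R^4$ that vanish for $\xi\notin K$ and have each derivative bounded on each set $\{|t|+|x-y|\le R\}$. Its elements may be independent of some of the variables.

**Theorem.** *Let $0<E_1<E_2$. There are a compact set $K$ and an amplitude $a(x,y,\xi;h)\sim\sum_{j\geq 0} h^ja_j(x,y,\xi)$ in $\mathcal B(K)$ such that the following holds for every $R>0$. First,*
$$
e(E;x,y)=\frac1{2\pi h}\int_{-\sqrt E}^{\sqrt E}e^{i(x-y)\xi/h}a(x,y,\xi;h)\,d\xi+O(h^\infty).\tag{1}
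$$
*Second, there is $T=T(R)>0$ such that, for every $\hat\rho\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-T,T]$,*
$$
e(E;x,y)=\frac1{(2\pi h)^2}\int_{-\infty}^E\iint\hat\rho(t)\,e^{i(t(\mu-\xi^2)+(x-y)\xi)/h}a(x,y,\xi;h)\,d\xi\,dt\,d\mu+O(h^\infty).\tag{2}
$$
*Both remainders, and each of their $(x,y)$-derivatives, are $O(h^\infty)$ uniformly for $E\in[E_1,E_2]$ and $|x-y|\le R$.*

### Previous results

Complete expansions were obtained for compactly supported perturbations by Popov–Shubin [PoS] and Vainberg [V]. They were obtained for periodic potentials on the line by Shenk–Shubin [SS], and for classes of almost periodic potentials in all dimensions by Parnovski–Shterenberg [PS].

Galkowski's main theorem [G, Theorem 3.1] is formula (2), for $|x|,|y|<R$ and $[E_1,E_2]=[1-\delta,1+\delta]$, under the further hypothesis that $W$ is *admissible*. This means that $W=\sum_\theta e^{i\theta x}w_\theta(x,hD)$, where the $w_\theta$ are scattering symbols satisfying a family of small-divisor conditions. His proof uses an iterated gauge transform, radial point estimates in the scattering calculus, a limiting absorption principle, and the wave method.

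To recover his normalization $a_j\in C_c^\infty(\mathbb R^3)$, apply our theorem with $2R$ and multiply $a$ by $(2\pi)^{-2}\chi(x)\chi(y)$, where $\chi\in C_c^\infty$ equals $1$ on $[-R,R]$. This cutoff must depend on $R$, as the case $W=0$ shows.

Galkowski, Parnovski and Shterenberg [GPS] later removed all structural hypotheses for first order *differential* perturbations whose coefficients are bounded with all derivatives. They replace the coefficients by periodic ones of very large period, compare the two spectral functions through the wave equation, and apply a multiscale gauge transform. I know of no proofs other than [G] and [GPS] that cover the potentials of [G].

### What is new

The proof below uses no gauge transform, periodic approximation, scattering calculus or limiting absorption principle. Their place is taken by Proposition 2, a telescoping estimate for a product of contractions. The proof gives all of [G, Theorem 3.1], including pseudodifferential $W$ and the time-independent amplitude, and it removes the admissibility hypothesis. It also gives the complete expansions for the operators of [GPS] (Section 6).

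Passing from the propagator to the spectral function is the classical method of Levitan, Avakumović and Hörmander [H]. The use of polynomially long times appears in [GPS]. Splitting waves by their direction of motion is modeled on Lax–Phillips [LP] and Enss [E].

## 2. Standard tools and bounded times

For operators, $\|\cdot\|$ and $O(h^\infty)$ refer to the $L^2$ operator norm. We identify operators with their kernels. For $\psi\in C_c^\infty(\mathbb R)$, put $K_\psi=\{\xi:\xi^2\in\operatorname{supp}\psi\}$.

We use Borel's lemma: every formal series $\sum h^ja_j$ in a Fréchet space has an asymptotic sum. We also use two textbook facts. Both hold in every dimension, and neither concerns long times or sharp spectral cutoffs.

**(A) Symbol calculus** ([DS, Chapter 7], [Z, Chapters 4 and 9]). If $a\in S^k$ and $b\in S^l$, then $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$, where
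$$
a\#b\sim\sum_n\frac{h^n}{n!}\,\partial_\xi^na\,D_x^nb\quad\text{in }S^{k+l}.
$$
If $a\in S^0$, then $\|\operatorname{Op}(a)\|=O(1)$. Both statements are uniform on bounded sets of symbols.

**(B) Smooth functional calculus** (Helffer–Robert [HR]; see [DS, Chapter 8]). For fixed $\psi\in C_c^\infty(\mathbb R)$,
$$
\psi(P)=\operatorname{Op}(\gamma)+O(h^\infty),\qquad \gamma(x,\xi;h)\sim\sum_j h^j\gamma_j(x,\xi)\ \text{ in }\mathcal B(K_\psi),\qquad\gamma_0=\psi(\xi^2).
$$
The cited result applies because $P$ is self-adjoint, its symbol has an expansion in $h$, and $P+i$ is elliptic. It is usually stated in the Weyl quantization. Changing quantization preserves the support condition on the coefficients.

For $c\in\mathcal B(K)$, define
$$
I_t[c](x,y)=\frac1{2\pi h}\int e^{i\phi/h}c(t,x,y,\xi)\,d\xi,\qquad\phi=(x-y)\xi-t\xi^2 .
$$
If $c$ is independent of $y$, then $I_t[c]=\operatorname{Op}(c(t))\,e^{-itP_0/h}$.

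Suppose that, at a given $(t,x,y)$, we have $|\partial_\xi\phi|=|x-y-2t\xi|\ge d$ on the support of $c(t,x,y,\cdot)$, where $d\ge1$ and $|t|\le Cd$. Then each $\xi$-derivative of $1/\partial_\xi\phi$ is $O(1/d)$ there. Integrating by parts $N$ times gives
$$
|I_t[c](x,y)|\le C_Nh^{N-1}d^{-N}\|c(t,x,y,\cdot)\|_{C^N}.\tag{3}
$$

Let $U(t)=e^{-itP/h}$. The next lemma is the usual WKB construction.

**Lemma 1.** *For $\psi\in C_c^\infty(\mathbb R)$ there is $b(t,x,\xi;h)\sim\sum h^jb_j$ in $\mathcal B(K_\psi)$ such that, uniformly for bounded $t$,*
$$
U(t)\psi(P)=I_t[b]+O(h^\infty).
$$

*Proof.* For any $b\in\mathcal B(K_\psi)$ independent of $y$,
$$
(hD_t+P)I_t[b]=h\operatorname{Op}\big(D_tb+2\xi D_xb+hD_x^2b+w\#b\big)\,e^{-itP_0/h}.
$$
With $b_{-1}=0$ and $\gamma_j$ as in (B), solve successively
$$
(D_t+2\xi D_x+w_0)b_j=-D_x^2b_{j-1}-\sum_{\substack{n+l+k=j\\k<j}}\frac1{n!}\,\partial_\xi^nw_l\,D_x^nb_k,\qquad b_j|_{t=0}=\gamma_j .
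$$
These are linear ordinary differential equations along the lines $x=x_0+2t\xi$, with $\xi$ as a parameter. Each derivative of each $w_l$ is bounded on $\mathbb R\times K_\psi$. Hence $b_j\in\mathcal B(K_\psi)$, by induction.

Let $b$ be an asymptotic sum. By (A) and (B), $(hD_t+P)I_t[b]=O(h^\infty)$ for bounded $t$, and $I_0[b]=\psi(P)+O(h^\infty)$. Duhamel's formula and the unitarity of $U(t)$ finish the proof. ∎

The first transport equation gives
$$
b_0=\psi(\xi^2)\exp\Big(-i\int_0^tw_0(x-2s\xi,\xi)\,ds\Big).\tag{4}
$$

## 3. Waves do not return

Fix $f_0\in C_c^\infty((-\infty,E_1))$ and $f,g\in C_c^\infty((0,\infty))$, with values in $[0,1]$, such that
$$
f_0+f=1\ \text{ on }[-1,E_2],\qquad gf=f .
$$
Choose $\kappa>0$ with $|\xi|\ge\kappa$ on $K_g\supset K_f$. Given $R$, set
$$
\ell=R+2,\qquad T=\frac{\ell+1}{2\kappa}.
$$
From now on, $J=[p,q]$ is any interval of length $\ell$, and $\mathbf 1_J$ is multiplication by its indicator function. No constant depends on the position of $J$.

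**Proposition 2.** *For every $N$ and all $|t|\ge T$,*
$$
\|\mathbf 1_J\,U(t)f(P)\,\mathbf 1_J\|\le C_Nh^N|t| .
$$

*Proof.* Taking adjoints, we may assume $t\ge T$. Put $n=\lfloor t/T\rfloor$ and $s=t/n\in[T,2T]$. Since $gf=f$, we have the exact factorization
$$
U(t)f(P)=V_n\cdots V_1,\qquad V_1=U(s)f(P),\qquad V_k=U(s)g(P)\quad(k\ge2).
$$
Let $\pi_\pm=\mathbf 1_{(0,\infty)}(\pm D_x)$ be the projections onto positive and negative frequencies, and put
$$
\Gamma_+=\pi_+\mathbf 1_{[p,\infty)},\qquad\Gamma_-=\pi_-\mathbf 1_{(-\infty,q]} .
$$
The operators $V_k$ and $\Gamma_\pm$ have norm at most $1$, and $\mathbf 1_J=(\Gamma_++\Gamma_-)\mathbf 1_J$.

*One step.* Let $V$ be any of the $V_k$. We claim that, uniformly in $s\in[T,2T]$,
$$
\pi_-V\pi_+=O(h^\infty),\qquad\mathbf 1_{(-\infty,q]}\,V\pi_+\mathbf 1_{[p,\infty)}=O(h^\infty).\tag{5}
$$
By Lemma 1, $V\pi_+=I_s[b^+]+O(h^\infty)$, where $b^+=b\,\mathbf 1_{\xi>0}$. Since $b$ vanishes for $|\xi|<\kappa$, the amplitude $b^+$ is smooth and supported in $\xi\ge\kappa$.

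Take a smooth $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\kappa/2,\infty)$. Then $\pi_-=\pi_-\theta(hD_x)$. Also $\theta(hD_x)\operatorname{Op}(b^+(s))=O(h^\infty)$ by (A), because the two symbols have disjoint supports. This proves the first estimate in (5).

For $x\le q$, $y\ge p$ and $\xi\ge\kappa$, we have
$$
-\partial_\xi\phi=2s\xi+y-x\ge\ell+1+y-x=1+(q-x)+(y-p).
$$
By (3), the kernel $I_s[b^+]$ is therefore bounded on this quadrant by
$$
C_Nh^{N-1}\big(1+(q-x)+(y-p)\big)^{-N}.
$$
Its Hilbert–Schmidt norm there is $O(h^\infty)$, which proves the second estimate.

*Many steps.* Note that $1-\Gamma_+=\pi_-+\pi_+\mathbf 1_{(-\infty,p)}$. Thus (5) gives $\varepsilon=O(h^\infty)$, independent of $t$ and $k$, such that
$$
\|(1-\Gamma_+)V_k\Gamma_+\|\le\varepsilon,\qquad\|\mathbf 1_JV_k\Gamma_+\|\le\varepsilon .
$$
In the product $V_n\cdots V_1\Gamma_+$, replace $V_1\Gamma_+$ by $\Gamma_+V_1\Gamma_+$, then $V_2\Gamma_+$ by $\Gamma_+V_2\Gamma_+$, and so on up to $V_{n-1}$. Each replacement costs at most $\varepsilon$, because all the other factors are contractions. Hence
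$$
\|\mathbf 1_JV_n\cdots V_1\Gamma_+\|\le(n-1)\varepsilon+\|(\mathbf 1_JV_n\Gamma_+)(V_{n-1}\Gamma_+)\cdots(V_1\Gamma_+)\|\le n\varepsilon .
$$
Exchanging left and right gives the same bound for $\Gamma_-$. Since $n\le t/T$, the proposition follows. ∎

This is where dimension one matters. The set $K_g$ splits into two separated halves, so cutting sharply by direction leaves the amplitude smooth.

## 4. One amplitude for all times

**Proposition 3.** *There is $a^\sharp(x,y,\xi;h)\sim\sum h^ja_j^\sharp$ in $\mathcal B(K_f)$, independent of $t$ and $R$, such that for every $N$ and all $t\in\mathbb R$,*
$$
\big\|\mathbf 1_J\big(U(t)f(P)-I_t[a^\sharp]\big)\mathbf 1_J\big\|\le C_Nh^N(1+|t|).\tag{6}
$$

*Proof.* For $\xi\ne0$, put $\tau=(x-y)/(2\xi)$, so that $\partial_\xi\phi=-2\xi(t-\tau)$. Since $0\notin K_f$, every $c\in\mathcal B(K_f)$ can be written as
$$
c=c|_{t=\tau}+(\partial_\xi\phi)\,\tilde c,\qquad\tilde c=-\frac1{2\xi}\int_0^1(\partial_tc)\big(\tau+\sigma(t-\tau),x,y,\xi\big)\,d\sigma ,
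$$
with $c|_{t=\tau}$ and $\tilde c$ in $\mathcal B(K_f)$. Put $Lc=i\partial_\xi\tilde c$. Integration by parts gives
$$
I_t[c]=I_t[c|_{t=\tau}]+h\,I_t[Lc].
$$
Let $b$ be the amplitude of Lemma 1 for $\psi=f$, and let $a^\sharp$ be an asymptotic sum with coefficients
$$
a_j^\sharp=\sum_{k+l=j}(L^kb_l)|_{t=\tau}.
$$
Iterating the preceding identity shows that $I_t[b](x,y)-I_t[a^\sharp](x,y)=O(h^\infty)$, uniformly for $|t|\le T$ and $x,y\in J$. With Lemma 1, this proves (6) for $|t|\le T$.

For $|t|\ge T$, $x,y\in J$ and $\xi\in K_f$, we have $|\partial_\xi\phi|\ge2\kappa|t|-\ell\ge|t|/T$. So (3) gives, for all $\alpha,\beta,N$,
$$
|\partial_x^\alpha\partial_y^\beta I_t[a^\sharp](x,y)|\le C_{\alpha\beta N}\,h^N|t|^{-N}\qquad(|t|\ge T,\ x,y\in J).\tag{7}
$$
With Proposition 2, this proves (6) for $|t|\ge T$. ∎

## 5. Proof of the theorem

By (B), $f_0(P)=\operatorname{Op}(a^\flat)+O(h^\infty)$, where $a^\flat$ has an expansion in $\mathcal B(K_{f_0})$. Set
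$$
a=a^\flat+a^\sharp,\qquad K=K_{f_0}\cup K_f .
$$
Let $E\in[E_1,E_2]$. All estimates below are uniform in $E$. Write $\Pi=\mathbf 1_{(-\infty,E]}(P)$ and $m_0=\mathbf 1_{[0,E]}$. Since $P\ge-1$,
$$
\Pi=f_0(P)+(m_0f)(P).\tag{8}
$$

**Step 1: formula (1) in operator norm.** For a bounded Borel function $m$, define two operators on $L^2(J)$:
$$
F(m)=\mathbf 1_J\,(mf)(P)\,\mathbf 1_J,\qquad A(m)(x,y)=\frac1{2\pi h}\int m(\xi^2)\,e^{i(x-y)\xi/h}a^\sharp\,d\xi .
$$
For $m\in C_c^\infty((-1,E_2+1))$, write $m(\mu)=\frac1{2\pi}\int\hat m(\sigma)e^{i\sigma\mu}\,d\sigma$ and apply (6) with $t=-h\sigma$. This gives
$$
\|F(m)-A(m)\|\le C_Nh^N\int(1+|\sigma|)\,|\hat m(\sigma)|\,d\sigma\le C_N'h^N\|m\|_{C^3}.
$$

For small $\eta>0$, choose $m_\pm\in C_c^\infty((-1,E_2+1);[0,1])$ with $\|m_\pm\|_{C^3}\le C\eta^{-3}$ and
$$
m_-\le m_0\le m_+\quad\text{on }[0,\infty),
$$
with equality there outside $[E-\eta,E+\eta]$. The set $\{\xi:|\xi^2-E|\le\eta\}$ has measure $O(\eta)$, so $\|A(m_\pm)-A(m_0)\|\le C\eta/h$. Therefore
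$$
\|F(m_\pm)-A(m_0)\|\le\varepsilon:=C\eta h^{-1}+C_Nh^N\eta^{-3}.
$$
Since $f\ge0$, the spectral theorem gives
$$
0\le F(m_0)-F(m_-)\le F(m_+)-F(m_-).
$$
The right side has norm at most $2\varepsilon$, so $\|F(m_0)-A(m_0)\|\le3\varepsilon$. Taking $\eta=h^{N/4}$ makes this $O(h^{N/4-1})$, and $N$ is arbitrary.

Let $r(x,y)$ be $e(E;x,y)$ minus the integral term in (1). By (8), and because $a^\flat$ is supported in $\xi^2<E_1$, we have proved
$$
\|\mathbf 1_J\,r\,\mathbf 1_J\|=O(h^\infty).\tag{9}
$$

**Step 2: pointwise bounds and derivatives.** We first need a crude bound on $e$. Put $M_k=\|\langle hD_x\rangle^k\Pi\|$, so that $M_{-1},M_0\le1$. The identity
$$
(P_0+1)\Pi=\Pi(P+1)\Pi-hW\Pi
$$
and (A) give $M_{k+2}\le C_k(M_k+M_{k+1})$ for $k\ge-1$. So every $M_k$ is $O(1)$. Since $\Pi=\Pi\Pi^*$, the operators $\langle hD_x\rangle^k\Pi\langle hD_x\rangle^k$ are also $O(1)$. By Sobolev embedding, $e$ is smooth and
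$$
\partial_x^\alpha\partial_y^\beta e=O(h^{-1-\alpha-\beta}).
$$
The integral term in (1) obeys the same bounds on $J\times J$, and hence so does $r$.

Given $|x-y|\le R$, choose $J$ to contain $[x-1,x+1]$ and $[y-1,y+1]$. Average $\partial_x^\alpha\partial_y^\beta r$ against a product of two mollifiers of width $\eta\le1$, centered at $x$ and at $y$. The average differs from the value at $(x,y)$ by $O(\eta h^{-2-\alpha-\beta})$. Moving the derivatives onto the mollifiers bounds the average itself, and we obtain
$$
|\partial_x^\alpha\partial_y^\beta r(x,y)|\le C\eta\,h^{-2-\alpha-\beta}+C\eta^{-1-\alpha-\beta}\,\|\mathbf 1_J\,r\,\mathbf 1_J\| .
$$
Take $\eta$ to be an arbitrarily high power of $h$ and use (9). This proves (1) with all derivatives.

**Step 3: formula (2).** Put
$$
\rho(s)=\frac1{2\pi}\int\hat\rho(t)e^{its}\,dt,\qquad G(s)=\mathbf 1_{[0,\infty)}(s)-\int_{-\infty}^s\rho .
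$$
Since $\int\rho=1$, the function $G$ is bounded and rapidly decreasing. Its Fourier transform is $(1-\hat\rho(t))/(it)$. Performing the $t$ and $\mu$ integrations in (2), we find that the integral terms in (1) and (2) differ by
$$
\frac1{2\pi h}\int G\Big(\frac{E-\xi^2}h\Big)e^{i(x-y)\xi/h}\,(a^\flat+a^\sharp)\,d\xi .
$$
On the support of $a^\flat$, the quantity $E-\xi^2$ is bounded below by a positive constant. So the contribution of $a^\flat$ is $O(h^\infty)$ with all derivatives.

On each half of $K_f$, we may use $\xi^2$ as a smooth coordinate. By Parseval's identity in that variable, the contribution of $a^\sharp$ equals
$$
\frac1{2\pi}\int_{|t|\ge T}\frac{1-\hat\rho(t)}{it}\,e^{itE/h}\,I_t[a^\sharp](x,y)\,dt .
$$
By (7), this is also $O(h^\infty)$ with all derivatives. The theorem is proved. ∎

## 6. High energy expansions

**Corollary.** *Let $H=D_x^2+W_1D_x+D_xW_1+W_0$, where $W_0,W_1$ are real functions bounded with all derivatives. Let $e_\lambda$ be the kernel of $\mathbf 1_{(-\infty,\lambda^2]}(H)$. As $\lambda\to\infty$,*
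$$
e_\lambda(x,x)\sim\sum_{j\ge0}d_j(x)\lambda^{1-j},\qquad e_\lambda(x,y)\sim\sum_\pm e^{\pm i\lambda(x-y)}\sum_{j\ge0}d_j^\pm(x,y)\lambda^{-j}.
$$
*The first expansion is uniform on $\mathbb R$, and the second is uniform for $R^{-1}\le|x-y|\le R$. Their leading terms are, respectively,*
$$
\frac\lambda\pi\qquad\text{and}\qquad e^{-i\int_y^xW_1}\,\frac{\sin\lambda(x-y)}{\pi(x-y)} .
$$

*Proof.* With $h=1/\lambda$, the operator $h^2H$ has the form $P$, where $w=2W_1\xi+h(W_0-iW_1')$. Apply (1) with $E=1$. On the diagonal, this gives the first expansion, with
$$
d_j(x)=\frac1{2\pi}\int_{-1}^1a_j(x,x,\xi)\,d\xi .
$$
Off the diagonal, repeated integration by parts gives
$$
e_\lambda(x,y)\sim\frac1{2\pi}\sum_{j,k\ge0}\frac{(-1)^k\lambda^{-j-k}}{(i(x-y))^{k+1}}\Big[e^{i\lambda(x-y)\xi}\,\partial_\xi^ka_j(x,y,\xi)\Big]_{\xi=-1}^{\xi=1}.
$$
Finally, setting $t=\tau$ in (4) gives $a_0=f_0(\xi^2)+f(\xi^2)e^{-i\int_y^xW_1}$. The leading terms follow, because $f_0+f=1$ on $[0,1]$ and $f_0(1)=0$. ∎

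The coefficients in [G, Theorems 1.1 and 1.2] are bounded with all derivatives, so the expansions in those theorems are special cases. The leading off-diagonal coefficients and the diagonal exponent printed in the arXiv version of [G, Theorem 1.1] should be read as above.

## References

- **[DS]** M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, LMS Lecture Note Series 268, Cambridge University Press, 1999.
- **[E]** V. Enss, Asymptotic completeness for quantum mechanical potential scattering. I, *Comm. Math. Phys.* 61 (1978).
- **[G]** J. Galkowski, Complete asymptotic expansions of the spectral function for symbolic perturbations of almost periodic Schrödinger operators in dimension one, *J. Spectr. Theory* 12 (2022), 105–142; arXiv:2011.09245. Theorem numbers refer to the arXiv version.
- **[GPS]** J. Galkowski, L. Parnovski and R. Shterenberg, Classical wave methods and modern gauge transforms: spectral asymptotics in the one dimensional case, *Geom. Funct. Anal.* 33 (2023); arXiv:2207.08245.
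- **[H]** L. Hörmander, The spectral function of an elliptic operator, *Acta Math.* 121 (1968).
- **[HR]** B. Helffer and D. Robert, Calcul fonctionnel par la transformation de Mellin et opérateurs admissibles, *J. Funct. Anal.* 53 (1983).
- **[LP]** P. Lax and R. Phillips, *Scattering Theory*, Academic Press, 1967.
- **[PoS]** G. Popov and M. Shubin, Asymptotic expansion of the spectral function for second-order elliptic operators in $\mathbb R^n$, *Funct. Anal. Appl.* 17 (1983).
- **[PS]** L. Parnovski and R. Shterenberg, Complete asymptotic expansion of the spectral function of multidimensional almost-periodic Schrödinger operators, *Duke Math. J.* 165 (2016); arXiv:1401.0769.
- **[SS]** D. Shenk and M. Shubin, Asymptotic expansion of the state density and the spectral function of a Hill operator, *Mat. Sb.* 128 (1985).
- **[V]** B. Vainberg, A complete asymptotic expansion of the spectral function of second order elliptic operators in $\mathbb R^n$, *Mat. Sb.* 123 (1984).
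- **[Z]** M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
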